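\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\id{{\rm id}}
\def\gr{{\rm gr}\,}
\def\ch{{\rm char}\,}
\def\Hom{{\rm Hom}}
\def\ot{\otimes}
\def\ra{\rightarrow}

\begin{document}
\title[Murray's conjecture on local Frobenius algebras]{Murray's conjecture on local Frobenius algebras holds exactly in good characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a Frobenius form whose Nakayama automorphism $\sigma$ satisfies $\sigma^n=\id$. Murray conjectured that a second Frobenius form is homothetic to it whenever the unit $u$ separating the two forms has central norm $u\sigma(u)\cdots\sigma^{n-1}(u)$. We prove this for local algebras with residue field $k$ when $\ch k\nmid 2n$, and we give counterexamples for all other $k$ and $n$. For algebras that are not local the conjecture fails over every field. We show that, in good characteristic, the form given by a unit of central norm still depends only on the class of the unit modulo the radical.\\
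2020 MSC: 16L60, 15A63, 11E39, 16W20\\
Key words: Frobenius algebra, Nakayama automorphism, bilinear form, homothety, local algebra, Hilbert's Theorem 90.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

A finite dimensional algebra $R$ over a field $k$ is Frobenius if it carries a non-degenerate bilinear form $B$ with $B(rs,t)=B(r,st)$, see \cite[Sections 3 and 16]{lam}. We call such a $B$ simply a form on $R$. It determines the Nakayama automorphism $\sigma$ of $R$ by $B(r,s)=B(s,\sigma(r))$. The form is not unique: the forms on $R$ are precisely the maps
$$B_u(r,s)=B(r,su),$$
where $u$ is a unit of $R$. One would like to know when two of them are the same up to a change of basis and a scalar. Forms $B$ and $B'$ are called homothetic if $B'(r,s)=\alpha B(Vr,Vs)$ for some non-zero scalar $\alpha$ and some linear bijection $V$ of $R$. They are isometric if one can take $\alpha=1$.

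This problem was studied by Murray \cite{murray} in 2005, for algebras having $k$ as a quotient algebra. Assuming that $\sigma^n=\id$, he considered the norm
$$N(u)=u\,\sigma(u)\cdots\sigma^{n-1}(u),$$
and he proved that $N(u)$ is central if $B_u$ is homothetic to $B$ \cite[Theorem 15]{murray}. He conjectured the converse \cite[Conjecture 16]{murray}, and reported experimental evidence for it in the local case. We settle the conjecture as follows.\\

{\bf Theorem A.} {\it For a field $k$ and an integer $n\geq 1$, the following are equivalent.\\
(1) $\ch k\nmid 2n$.\\
(2) Whenever $R$ is a local Frobenius $k$-algebra with residue field $k$, $B$ is a form on $R$ with $\sigma^n=\id$, and $u$ is a unit with $N(u)$ central, the forms $B_u$ and $B$ are homothetic.\\
If (1) fails, there is a counterexample to (2) in which $\sigma$ has order exactly $n$, also modulo inner automorphisms.}\\

In Section \ref{sectionchains} we construct a self-dual chain of ideals on whose factors the radical acts trivially. In Section \ref{sectionsplit} we compare $\sigma$ with the map that it induces on these factors. When the two are similar and $\ch k\neq 2$, we show that for $u$ congruent to $1$ modulo the radical, $B_u$ is isometric to $B$ if and only if the two Nakayama automorphisms are similar linear maps. This gives the positive part of Theorem A. The counterexamples are in Section \ref{sectionproof}. In Section \ref{sectionsemisimple} we allow $\sigma$ to be semisimple of any order. Outside characteristic $2$ we then decide when a local algebra has only one homothety class of forms. Over perfect fields of characteristic $2$ we find the one invariant that the conjecture misses.

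The case $n=1$, $\ch k\neq 2$ of (2) is \cite[Lemma 8]{murray}. For $n=2$, Murray tested the conjecture on an algebra of dimension $6$, see \cite[Example 17]{murray} and the discussion after it. We know of no other earlier cases. Arbitrary bilinear forms were classified by Riehm \cite{riehm}, in terms of the asymmetry, which is $\sigma$ in our situation, and of certain hermitian forms attached to it. Over an algebraically closed field of characteristic not $2$ the similarity class of the asymmetry is a complete invariant, but over other fields it is not. We do not use this classification. We do use the classical device of taking the square root of a unipotent self-adjoint map, which belongs to the method of reduction modulo the radical, see \cite{qss}.

Murray stated his conjecture without assuming that $R$ is local. In that generality it is false over every field, for every $n\geq 2$, as Example \ref{examplegroup} shows. What remains true is the following.\\

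{\bf Theorem B.} {\it Let $\ch k\neq 2$, let $R$ be a Frobenius $k$-algebra with Jacobson radical $J$, and let $B$ be a form with $\sigma^n=\id$. Assume that the center of $R/J$ contains an element $c$ with
$$c+\sigma(c)+\cdots+\sigma^{n-1}(c)=1,$$
as is always the case if $\ch k\nmid n$. If $u$ and $v$ are units of central norm and $u\equiv v \pmod J$, then $B_u$ and $B_v$ are isometric.}\\

Such an element $c$ may exist even when $\ch k$ divides $n$, and this gives further positive results, see Corollary \ref{corollaryhilbert}.

Throughout, $R$ is a Frobenius algebra with radical $J$ and center $Z(R)$, and $B$ is a form with Nakayama automorphism $\sigma$. We write $B(r,s)=\lambda(rs)$, so that $\lambda(rs)=\lambda(s\sigma(r))$. It follows that $B(\sigma r,\sigma s)=B(r,s)$, and that $Z(R)$ lies in the fixed subalgebra $R^\sigma$. A linear map is called semisimple if its minimal polynomial is separable.

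Let $I_u(r)=uru^{-1}$. Since $\lambda(rsu)=\lambda(su\sigma(r))$, the Nakayama automorphism of $B_u$ is $\sigma_u=I_u\sigma$. If $\sigma^n=\id$, then $\sigma_u^n=I_{N(u)}$. Thus
\begin{equation}\label{eqnorm}
N(u)\in Z(R)\quad\mbox{if and only if}\quad \sigma_u^n=\id.
\end{equation}
For units $u$ and $w$ we have $\lambda(wrsw^{-1}u)=\lambda(rsw^{-1}u\sigma(w))$, that is,
\begin{equation}\label{eqtwist}
B_u(I_wr,I_ws)=B_{w^{-1}u\sigma(w)}(r,s).
\end{equation}
Finally, if $B'(r,s)=\alpha B(Vr,Vs)$, then the Nakayama automorphism of $B'$ is $V^{-1}\sigma V$. So homothetic forms have similar Nakayama automorphisms. These facts, apart from (\ref{eqtwist}), are in \cite{murray}.

\section{Self-dual chains of ideals}\label{sectionchains}

For a $\sigma$-stable subspace $X$ of $R$ let $X^\perp=\{r\in R\;|\;B(X,r)=0\}$. This subspace is $\sigma$-stable. Since $B(r,x)=B(x,\sigma(r))$, it is also the orthogonal of $X$ on the other side, and so $X^{\perp\perp}=X$.

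If $X$ is a $\sigma$-stable ideal, we put $X'=JX+XJ$, which is again a $\sigma$-stable ideal. For $a,x,y\in R$ we have
$$B(x,ay)=B(xa,y),\qquad B(x,ya)=B(\sigma^{-1}(a)x,y).$$
These identities show that $X^\perp$ is an ideal. They also show that, for $\sigma$-stable ideals $X$ and $Y$,
\begin{equation}\label{eqprime}
B(X,Y')=0\quad\mbox{if and only if}\quad B(X',Y)=0.
\end{equation}

\begin{definition}
A chain $R=F_0\supseteq F_1\supseteq\cdots\supseteq F_m=0$ of $\sigma$-stable ideals is called admissible if $F_i'\subseteq F_{i+1}$ for $0\leq i<m$, and $F_i^\perp=F_{m-i}$ for $0\leq i\leq m$.
\end{definition}

The powers of $J$ satisfy the first condition, but in general not the second.

\begin{lemma}\label{lemmachain}
An admissible chain exists.
\end{lemma}
\begin{proof}
Let $X_0$ be maximal among the $\sigma$-stable ideals $X$ with $B(X,X)=0$. We first show that $(X_0^\perp)'\subseteq X_0$. Put $M_0=X_0^\perp$ and $M_{j+1}=X_0+M_j'$. This is a descending sequence of $\sigma$-stable ideals, and it reaches $X_0$ because $J$ is nilpotent.

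Suppose that $M_1\neq X_0$, and let $j\geq 1$ be the largest index with $M_j\neq X_0$. Then $M_j'\subseteq X_0$, so $B(M_j',M_{j-1})=0$. By (\ref{eqprime}) we get $B(M_j,M_{j-1}')=0$. Also $B(M_j,X_0)=0$, and hence $B(M_j,M_j)=0$. This contradicts the maximality of $X_0$.

Now put $X_{j+1}=X_j'$, and choose $d$ with $X_d=0$. By (\ref{eqprime}) we have $(X_{j+1}^\perp)'\subseteq X_j^\perp$. Therefore the chain
$$R=X_d^\perp\supseteq\cdots\supseteq X_1^\perp\supseteq X_0^\perp\supseteq X_0\supseteq X_1\supseteq\cdots\supseteq X_d=0$$
is admissible.
\end{proof}

Fix an admissible chain, and let $\mathcal U$ be the group of linear maps $f:R\ra R$ such that $(f-\id)(F_i)\subseteq F_{i+1}$ for all $i<m$. Its elements are unipotent. If $u\in 1+J$, then $\mathcal U$ contains $I_u$ and the right multiplication $\rho_u$ by $u$.

The adjoint $f^*$ of a linear map $f$ is defined by $B(fr,s)=B(r,f^*s)$. The map $f\mapsto f^*$ is linear and reverses products.

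\begin{lemma}\label{lemmaadjoint}
If $f\in\mathcal U$, then $f^*\in\mathcal U$.
\end{lemma}
\begin{proof}
Let $s\in F_i$ and $r\in F_{m-i-1}$. Then $(f-\id)r\in F_{m-i}=F_i^\perp$, so $B(r,(f^*-\id)s)=0$. Hence $(f^*-\id)s\in F_{m-i-1}^\perp=F_{i+1}$.
\end{proof}

\begin{proposition}\label{propositionroot}
Let $\ch k\neq 2$ and $u\in 1+J$. If $\sigma_u=\varphi\sigma\varphi^{-1}$ for some $\varphi\in\mathcal U$, then $B_u$ is isometric to $B$.
\end{proposition}
\begin{proof}
Put $C(r,s)=B_u(\varphi r,\varphi s)$. Then $C(r,s)=B(r,hs)$, where $h=\varphi^*\rho_u\varphi$. By Lemma \ref{lemmaadjoint} we have $h\in\mathcal U$, so $h$ is unipotent.

Since $\sigma_u\varphi=\varphi\sigma$, we have $C(r,s)=C(s,\sigma r)$, and hence $C(\sigma r,\sigma s)=C(r,s)$. Therefore
$$B(\sigma r,h\sigma s)=B(r,hs)=B(\sigma r,\sigma hs),$$
which shows that $h\sigma=\sigma h$. It follows that
$$B(hr,s)=B(s,h\sigma r)=C(s,\sigma r)=C(r,s)=B(r,hs),$$
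so $h^*=h$.

The binomial series of $(1+x)^{1/2}$ has coefficients in $\mathbb Z[1/2]$. Evaluating it at the nilpotent map $h-\id$, we obtain a polynomial $g$ in $h$ with $g^2=h$. Then $g$ is invertible, $g^*=g$, and $C(r,s)=B(gr,gs)$.
\end{proof}

\section{Split forms}\label{sectionsplit}

We regard $R$ as a $k[t]$-module with $t$ acting as $\sigma$. For an admissible chain we put $\gr R=\bigoplus_iF_i/F_{i+1}$, with the induced action of $t$. If $u\in 1+J$, then $I_u\in\mathcal U$, so $\sigma_u$ induces the same action on $\gr R$ as $\sigma$ does.

\begin{definition}
The form $B$ is called split if the $k[t]$-modules $R$ and $\gr R$ are isomorphic for some admissible chain.
\end{definition}

The next lemma is a finite dimensional case of Miyata's theorem \cite{miyata}. We include the usual dimension count.

\begin{lemma}\label{lemmasection}
Let $M=F_0\supseteq\cdots\supseteq F_m=0$ be a chain of submodules of a finite dimensional $k[t]$-module $M$. If $M\simeq\bigoplus_iF_i/F_{i+1}$, then each projection $F_i\ra F_i/F_{i+1}$ has a $k[t]$-linear section.
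\end{lemma}
\begin{proof}
Let $X=\bigoplus_iF_i/F_{i+1}$. For homomorphisms of $k[t]$-modules we have
$$\dim\Hom(X,F_i)-\dim\Hom(X,F_{i+1})\leq\dim\Hom(X,F_i/F_{i+1}).$$
The sum of these inequalities is $\dim\Hom(X,M)\leq\dim\Hom(X,X)$, which is an equality by hypothesis. So each of them is an equality, and this means that $\Hom(X,F_i)\ra\Hom(X,F_i/F_{i+1})$ is onto. Lift the projection $X\ra F_i/F_{i+1}$ to $F_i$, and restrict the lift to the summand $F_i/F_{i+1}$ of $X$.
\end{proof}

\begin{theorem}\label{theoremsplit}
Let $\ch k\neq 2$, let $B$ be split, and let $u\in 1+J$. The following are equivalent.\\
(1) $B_u$ and $B$ are isometric.\\
(2) $B_u$ and $B$ are homothetic.\\
(3) $\sigma_u$ and $\sigma$ are similar linear maps.
\end{theorem}
\begin{proof}
Only (3)$\Rightarrow$(1) needs proof. Choose an admissible chain with $R\simeq\gr R$. By (3), $R$ is also isomorphic to $\gr R$ when $t$ acts as $\sigma_u$. We apply Lemma \ref{lemmasection} to both module structures and add up the sections. This gives linear bijections $\psi,\psi_u:\gr R\ra R$ with
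$$\psi t=\sigma\psi,\qquad \psi_ut=\sigma_u\psi_u,$$
each of which restricts on $F_i/F_{i+1}$ to a section of $F_i\ra F_i/F_{i+1}$. Then $\varphi=\psi_u\psi^{-1}$ lies in $\mathcal U$ and satisfies $\sigma_u=\varphi\sigma\varphi^{-1}$. Now Proposition \ref{propositionroot} applies.
\end{proof}

\begin{example}\label{examplesplit}
(1) If $\sigma$ is semisimple, then $R\simeq\gr R$ for any admissible chain, so $B$ is split. If $u\in 1+J$ and $\sigma_u$ is semisimple too, then both module structures on $R$ are isomorphic to $\gr R$. Thus in this case condition (3) says just that $\sigma_u$ is semisimple.

(2) Let $R=R_0\oplus\cdots\oplus R_d$ be a graded algebra with $J=R_1\oplus\cdots\oplus R_d$, and assume that $\lambda(R_i)=0$ for $i\neq d$. Then $B$ pairs $R_i$ with $R_{d-i}$, and $\sigma$ preserves each $R_i$. The ideals $F_i=\bigoplus_{j\geq i}R_j$ form an admissible chain, and $B$ is split. So Theorem \ref{theoremsplit} applies here whatever the order of $\sigma$ is.
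\end{example}

{\bf Proof of Theorem B:} By (\ref{eqnorm}) we have $\sigma_u^n=\sigma_v^n=\id$. The automorphisms $\sigma_u$ and $\sigma$ agree on the center of $R/J$, and $B_v=(B_u)_{vu^{-1}}$. Replacing $B$ by $B_u$, we may therefore assume that $u=1$ and $v\in 1+J$.

Choose an admissible chain, and let $G$ be a cyclic group of order $n$. Letting a generator of $G$ act as $\sigma$ or as $\sigma_v$ gives two $kG$-module structures on $R$. The chain consists of submodules for both of them, and its factors are the same for both.

Each factor $M=F_i/F_{i+1}$ is a left $R/J$-module. If $f$ is the multiplication by $c$ on $M$, then $\sigma^jf\sigma^{-j}$ is the multiplication by $\sigma^j(c)$. Hence
$$\sum_{j=0}^{n-1}\sigma^jf\sigma^{-j}=\id_M.$$
By Higman's criterion \cite{higman}, a $kG$-module whose identity map has the form $\sum_{g\in G}gfg^{-1}$, with $f$ linear, is projective. So all the factors are projective, and both module structures on $R$ are isomorphic to $\gr R$. Thus $B$ is split and $\sigma_v$ is similar to $\sigma$. Theorem \ref{theoremsplit} ends the proof. \qed\\

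When $\ch k$ divides $n$ we cannot take $c=1/n$. If $\sigma$ acts freely on the quotient $R/J$, then the Normal Basis Theorem and Hilbert's Theorem 90 can take the place of division by $n$. These two theorems are used for a similar purpose in \cite{dnn}, to obtain symmetrizing forms on graded division algebras.

\begin{corollary}\label{corollaryhilbert}
Let $\ch k\neq 2$ and $\sigma^n=\id$. Assume that one of the following holds.\\
(a) $R/J$ is a Galois field extension of $k$ of degree $n$, and $\sigma$ induces a generator of its Galois group.\\
(b) $R/J=k^n$, and $\sigma$ permutes the $n$ factors cyclically.\\
If $N(u)$ is central and its image in $R/J$ is the $n$-th power of a scalar, then $B_u$ and $B$ are homothetic.
\end{corollary}
\begin{proof}
In case (a), a generator of a normal basis has non-zero trace, and a scalar multiple of it can serve as $c$ in Theorem B. In case (b), take $c=(1,0,\ldots,0)$.

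After multiplying $u$ by a scalar, we may assume that $N(u)\equiv 1\pmod J$. Then $u\equiv w\sigma(w)^{-1}\pmod J$ for some unit $w$. In case (a) this is Hilbert's Theorem 90. In case (b) the coordinates of $u$ have product $1$, and one solves for the coordinates of $w$ one after another.

The unit $v=w^{-1}u\sigma(w)$ lies in $1+J$, and $N(v)=w^{-1}N(u)w$ is central. By (\ref{eqtwist}), $B_u$ is isometric to $B_v$, and by Theorem B, $B_v$ is isometric to $B$.
\end{proof}

\section{Proof of Theorem A}\label{sectionproof}

Assume first that $\ch k\nmid 2n$, and let $R$, $B$ and $u$ be as in (2). Since $R/J=k$, we can write $u=\alpha v$ with $\alpha\in k$ non-zero and $v\in 1+J$. Then $B_u=\alpha B_v$, and $N(v)=\alpha^{-n}N(u)$ is central. By Theorem B with $c=1/n$, the form $B_v$ is isometric to $B$. This proves (1)$\Rightarrow$(2).

For the converse we need the following algebra, which is defined for any $k$ and $n$. Let $A_n$ have the basis
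$$1,\quad x_i,\ y_i\ \ (i\in\mathbb Z/n\mathbb Z),\quad \omega.$$
The products are $x_iy_i=y_ix_{i+1}=\omega$, and all other products of two basis elements different from $1$ are zero. This algebra is associative, since every product of three basis elements different from $1$ vanishes. It is local with residue field $k$.

Let $\lambda$ be the coefficient of $\omega$. Then $B(r,s)=\lambda(rs)$ is a form on $A_n$, and its Nakayama automorphism is given by
$$\sigma(x_i)=x_{i+1},\qquad\sigma(y_i)=y_{i+1},\qquad\sigma(\omega)=\omega.$$
Inner automorphisms of $A_n$ act trivially on $J/J^2$. So $\sigma$ has order $n$, also modulo inner automorphisms.

\begin{example}\label{exampletwo}
Let $\ch k=2$, $R=A_n$ and $u=1+\omega$. Then $u$ is central, $N(u)=u^n$ is central, and $\sigma_u=\sigma$. The subalgebra $R^\sigma$ is spanned by $1$, $x=\sum_ix_i$, $y=\sum_iy_i$ and $\omega$. For $r=a+bx+cy+d\omega$ with $a,b,c,d\in k$, we have
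$$B(r,r)=2ad+2nbc=0.$$
Suppose that $B_u(r,s)=\alpha B(Vr,Vs)$. Then $\sigma_u=V^{-1}\sigma V$, so $V(1)\in R^\sigma$, and hence $B_u(1,1)=0$. But $B_u(1,1)=\lambda(1+\omega)=1$. Thus $B_u$ and $B$ are not homothetic.
\end{example}

\begin{example}\label{examplegroup}
Let $k$ be any field, and let $P$ be a finite group having a non-central element $a$ with $a^n=1$. Put $R=A_n\ot kP$. We use the tensor product of $B$ and the usual symmetric form on $kP$. Its Nakayama automorphism is $\tau=\sigma\ot\id$. The augmentation of $kP$ makes $A_n$ a quotient of $R$, on which $\tau$ induces $\sigma$. Hence $k$ is a quotient of $R$, and $\tau$ has order $n$, also modulo inner automorphisms.

The unit $u=1\ot a$ has norm $1\ot a^n=1$, and $\tau_u=\sigma\ot I_a$. Both $\tau$ and $\tau_u$ permute the basis $\{1,\omega,x_i,y_i\}\times P$ of $R$. The dimension of the fixed space of such a map is its number of cycles. For $\tau$ this number is $4|P|$.

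Since $a^n=1$, each cycle of $\tau_u$ on $\{x_i,y_i\}\times P$ has length $n$, so there are $2|P|$ such cycles. On $\{1,\omega\}\times P$ there are $2q$ cycles, where $q$ is the number of cycles of $I_a$ on $P$. As $a$ is not central, $q<|P|$. Thus $\tau_u$ and $\tau$ are not similar, and the two forms are not homothetic.
\end{example}

Now assume that $\ch k=p$ divides $2n$. If $p=2$, then Example \ref{exampletwo} contradicts (2). Otherwise $p$ divides $n$. In Example \ref{examplegroup}, take for $P$ the group of upper unitriangular $3\times 3$ matrices over $\mathbb F_p$, and take $a=1+e_{12}$, a non-central element of order $p$. Since $P$ is a $p$-group, $R$ is local with residue field $k$, and again (2) fails. In both cases the Nakayama automorphism has the required order. This completes the proof of Theorem A.

\begin{remark}
For $n\geq 2$ and any field $k$, we may take $P=S_{n+1}$ and an $n$-cycle $a$ in Example \ref{examplegroup}. So the conjecture fails for algebras that are not local, even over $\mathbb C$. For $n=1$ it fails over $\mathbb R$: on $\mathbb R\times\mathbb R$, the unit $(1,-1)$ turns a definite form into an indefinite one.
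\end{remark}

\section{Semisimple Nakayama automorphisms}\label{sectionsemisimple}

In this section $R$ is local with residue field $k$, and $\sigma$ is semisimple, possibly of infinite order.

\begin{lemma}\label{lemmanormal}
For any unit $u$ there is $u_0\in(1+J)\cap R^\sigma$ such that $B_u$ is homothetic to $B_{u_0}$. For any such $u_0$, the map $\sigma_u$ is semisimple if and only if $u_0$ is central.
\end{lemma}
\begin{proof}
We may assume that $u\in 1+J$. Suppose that $u=u_1+y$ with $u_1\in(1+J)\cap R^\sigma$ and $y\in J^i$. This holds for $i=1$. Since $\sigma$ is semisimple on $J^i$, we can write $y=y_1+x-\sigma(x)$ with $x\in J^i$ and $y_1\in J^i\cap R^\sigma$. For $w=1+x$ we get
$$w^{-1}u\sigma(w)\equiv u-x+\sigma(x)=u_1+y_1\pmod{J^{i+1}}.$$
By (\ref{eqtwist}) we may replace $u$ by $w^{-1}u\sigma(w)$, and so replace $i$ by $i+1$. After finitely many steps we obtain $u_0$.

The map $\sigma_u$ is similar to $I_{u_0}\sigma$, and $I_{u_0}$ is unipotent and commutes with $\sigma$. By the uniqueness of the Jordan decomposition over an algebraic closure of $k$, the product $I_{u_0}\sigma$ is semisimple if and only if $I_{u_0}=\id$.
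\end{proof}

\begin{theorem}\label{theoremunique}
Let $\ch k\neq 2$. A form on $R$ is homothetic to $B$ if and only if its Nakayama automorphism is semisimple. All forms on $R$ are homothetic if and only if $R^\sigma=Z(R)$.
\end{theorem}
\begin{proof}
Every unit is a scalar multiple of an element of $1+J$. So the first assertion follows from Theorem \ref{theoremsplit} and Example \ref{examplesplit}(1).

If $R^\sigma=Z(R)$, then every $\sigma_u$ is semisimple by Lemma \ref{lemmanormal}, and all forms are homothetic to $B$. Otherwise there is a non-central $x\in J\cap R^\sigma$. By the same lemma $\sigma_{1+x}$ is not semisimple, so $B_{1+x}$ is not homothetic to $B$.
\end{proof}

For $\sigma=\id$ this is Murray's result that, for $\ch k\neq 2$, a local symmetric algebra with residue field $k$ has one homothety class of forms exactly when it is commutative \cite[Theorem 10]{murray}. He noted that the non-commutative Nakayama--Nesbitt algebra $k\langle x,y\rangle/(x^2,y^2,yx-\alpha xy)$, where $\alpha\neq 0,1$, also has only one class. Theorem \ref{theoremunique} accounts for this, since there $\sigma(x)=\alpha^{-1}x$, $\sigma(y)=\alpha y$, and $R^\sigma=k+kxy$ is central.

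We finally turn to characteristic $2$. We say that a form is of alternating type if its restriction to the fixed space of its Nakayama automorphism is alternating. As in Example \ref{exampletwo}, this property is preserved by homothety.

\begin{theorem}
Let $k$ be a perfect field of characteristic $2$, and let $u$ be a unit such that $\sigma_u$ is semisimple. Then $B_u$ and $B$ are homothetic if and only if both or neither of them is of alternating type.
\end{theorem}
\begin{proof}
Assume that the two forms have the same type. By Lemma \ref{lemmanormal} we may assume that $u$ is central and lies in $1+J$. Then $\sigma_u=\sigma$. We have $R=R^\sigma\oplus W$, where $W=(\sigma-\id)(R)$. Both summands are stable under $\sigma$ and under multiplication by $u$. They are orthogonal on both sides for $B$ and for $B_u$, because $\sigma$ preserves these forms.

On $R^\sigma$ the two forms are symmetric and non-degenerate. A non-degenerate alternating form has a symplectic basis. In characteristic $2$, a symmetric form that is not alternating has an orthogonal basis \cite{albert}, and a non-degenerate one has an orthonormal basis since $k$ is perfect. So the two restrictions to $R^\sigma$ are isometric.

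On $W$ the map $\id+\sigma$ is invertible. Let $e=\sigma(\id+\sigma)^{-1}$ on $W$, and let $x$ be the multiplication by $u-1$ on $W$. We take adjoints with respect to the restriction of $B$ to $W$. Then $\sigma^*=\sigma^{-1}$, so $e+e^*=\id$. The map $x$ is nilpotent and self-adjoint, and it commutes with $e$.

Put $d=ee^*$. The commutative algebra $k[d,x]$ consists of self-adjoint maps. Iterating $y\mapsto x-dy^2$ in its nilpotent ideal $xk[d,x]$ gives an element $y$ with $y+dy^2=x$. For $g=\id+ey$ we obtain
$$g^*g=\id+(e+e^*)y+dy^2=\id+x.$$
Thus $B(gr,gs)=B_u(r,s)$ for $r,s\in W$, and the restrictions to $W$ are isometric too.
\end{proof}

In particular, let $k$ be perfect of characteristic $2$ and let $\sigma^n=\id$ with $n$ odd. By (\ref{eqnorm}), the units of central norm give at most two homothety classes of forms on $R$. Example \ref{exampletwo} shows that two classes can occur for every such $n$.

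\end{document}
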